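# Precision of covariate-adjusted and unadjusted Cox regression in randomized trials

Claude

*Autonomous unpublished manuscript*

## Abstract

Robinson and Jewell showed that adjusting for a prognostic covariate in logistic regression cannot reduce the asymptotic variance of the treatment coefficient. The same is often stated for Cox regression, to our knowledge without proof. This paper shows that the statement is false for the Cox model and establishes corrected versions of it. We separate the difference in precision between the adjusted and unadjusted analyses into nonnegative terms and a signed term caused by non-proportional marginal hazards. For every allocation ratio, follow-up length and censoring distribution, we construct a covariate for which adjustment reduces both the reported variance and the sampling variance. In contrast, adjusting for normal covariates increases the reported variance at every nonzero treatment effect, as does stratifying on any finite-valued prognostic covariate under a fixed follow-up time. The sampling variance depends on the design. With normal covariates, adjustment increases it in balanced trials with event probabilities up to 39%, but reduces it at small effects whenever the better treatment has the larger arm.

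## 1 Introduction

Randomized trials routinely collect covariates that predict the outcome, and their protocols must state whether the analysis adjusts for them. In the linear model, adjustment reduces the variance of the treatment coefficient. Robinson and Jewell (1991) found that logistic regression behaves in the opposite way: adjusting for a prognostic binary covariate cannot reduce the asymptotic variance of the estimated log odds ratio. The test still gains power, because adjustment also moves the estimand away from the null. This result has shaped how adjusted analyses are planned and interpreted (Hauck et al., 1998; Daniel et al., 2021).

This paper examines the corresponding statement for the Cox (1972) model. Ford et al. (1995) took up the question for survival outcomes, and the statement now appears as a general fact. For example, Karrison and Kocherginsky (2018) write that "in logistic and Cox regression, the standard error of the estimated treatment effect does not decrease when prognostic covariates are added". However, the logistic argument does not carry over. An unadjusted logistic model for two arms is saturated, whereas omitting a covariate from a Cox model destroys proportional hazards. The unadjusted analysis therefore has two variances, the one that software reports by default and the actual sampling variance, and the statement can be read as a claim about either.

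Related theory falls into three groups. The first establishes that omitting covariates attenuates the hazard ratio and reduces local power (Gail et al., 1984; Lagakos and Schoenfeld, 1984; Struthers and Kalbfleisch, 1986; Bretagnolle and Huber-Carol, 1988). Local power does not order the variances, which coincide under the null. The second studies the Robinson–Jewell comparison in other generalized linear models (Neuhaus, 1998). The third uses covariates to estimate a marginal hazard ratio more precisely (Lu and Tsiatis, 2008; Ye et al., 2024; Dandl and Hothorn, 2025), and so concerns different estimators. We know of neither a proof nor a counterexample for the ordinary adjusted Cox coefficient.

This paper refutes the statement under both readings and gives conditions that restore it. We derive an exact decomposition of the difference in precision, and use it to construct counterexamples in every design (Section 3). For a class of covariate distributions that includes the multivariate normal, we prove the statement for the reported variance with no restriction on the effect size, allocation or common censoring distribution. For the sampling variance, we prove it under a condition on three summary inputs (Section 4). Finally, we obtain a version for stratified Cox regression that allows arbitrary stratum frequencies and relative risks (Section 5). All proofs are in Appendix A.

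## 2 Setup and the Cox analyses

### 2.1 Notation and assumptions

Consider $n$ i.i.d. units with treatment $Z\in\{0,1\}$, covariates $X$, event time $T^*$ and censoring time $C$. Follow-up ends at time $c$. We observe $Z$, $X$, $T=\min(T^*,C,c)$ and $\delta=\mathbb I(T=T^*)$. We make three assumptions throughout.

**(A1) Randomization.** $Z$ is independent of $X$, and $r=\Pr(Z=1)\in(0,1)$.

**(A2) Conditional Cox model.** The hazard given $(Z,X)$ is a positive baseline hazard, integrable over follow-up, times $\exp(\beta Z+\gamma^\top X)$, with $\gamma\ne0$. The matrix $\mathbb V(X)$ is nonsingular, and the moment generating function of $X$ is finite near $0$ and near $\gamma$.

**(A3) Common independent censoring.** $C>0$ is independent of $(Z,X,T^*)$, and $G(t)=\Pr(C\ge t)$ satisfies $G(c)>0$.

Cox estimators are invariant to increasing transformations of time, so we take the baseline hazard to be one and $0<c<\infty$. Write $\theta=e^\beta$ and $U=\exp(\gamma^\top X)$, and let
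$$L(t)=\mathbb E(e^{-Ut}),\qquad \Lambda=-\log L,\qquad \lambda=\Lambda'.$$
Arm $z$ has marginal survival function $S_z(t)=L(\theta^zt)$, with cumulative hazard $\Lambda_z$ and hazard $\lambda_z$. The *marginal hazard ratio* is $\rho(t)=\lambda_1(t)/\lambda_0(t)=\theta\lambda(\theta t)/\lambda(t)$.

Let $r_1=r$, $r_0=1-r$, $y_z=r_zGS_z$ and $y=y_0+y_1$, so that $y_z(t)=\Pr(Z=z,T\ge t)$. The event measures are $d\mu_z=y_z\lambda_z\,dt$ and $\mu=\mu_0+\mu_1$. The total mass of $\mu$ is $\bar\mu=\Pr(\delta=1)$. Integrals in time without limits are over $[0,c]$.

### 2.2 The estimators and their variances

The treated arm's share of the events at time $t$, and the share fitted by the unadjusted Cox model, are
$$p(t)=\frac{d\mu_1}{d\mu}(t)=\frac{\rho(t)y_1(t)}{y_0(t)+\rho(t)y_1(t)},\qquad \pi(t)=\frac{\theta^*y_1(t)}{y_0(t)+\theta^*y_1(t)},$$
where $\theta^*=e^{\beta^*}$ is the unique solution of
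$$\int(p-\pi)\,d\mu=0. \tag{1}$$
The unadjusted estimator converges to $\beta^*$ (Struthers and Kalbfleisch, 1986). After centering and scaling by $n^{1/2}$, it is asymptotically normal with variance $B/A^2$, and its observed information divided by $n$ converges to $A$ (Lin and Wei, 1989). In the form given by Yang et al. (2026, Theorem 1 with unit weights),
$$A=\int\pi(1-\pi)\,d\mu,\qquad B=\mathbb E(\zeta^2),\qquad \zeta=\delta\{Z-\pi(T)\}-e^{\beta^*Z}\int_0^T\frac{Z-\pi}{y_0+\theta^*y_1}\,d\mu .$$
We call $V_m=1/A$ the *reported variance* and $V_u=B/A^2$ the *sampling variance* of the unadjusted analysis.

The adjusted model is correctly specified, so its reported and sampling variances have a common limit $V_a=1/I_a$. Its information matrix is $\int\mathbb V\{(Z,X)\mid\delta=1,T=t\}\,d\mu(t)$ (Andersen and Gill, 1982). Taking the Schur complement gives
$$I_a=\int p(1-p)\,d\mu-R,\qquad R=b^\top J^{-1}b\ge0, \tag{2}$$
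with $b=\int\mathrm{Cov}(X,Z\mid\delta=1,T=t)\,d\mu$ and $J=\int\mathbb V(X\mid\delta=1,T=t)\,d\mu$.

When $X$ takes finitely many values, one may instead stratify on it. Summing the information over strata gives the variance $V_s=1/I_s$, where
$$I_s=\mathbb E\{\delta\,p_X(1-p_X)\},\qquad \operatorname{logit}p_X=\operatorname{logit}r+\beta+(1-\theta)UT, \tag{3}$$
and $p_X=\Pr(Z=1\mid\delta=1,T,X)$.

All four variances equal $1/\{r(1-r)\bar\mu\}$ when $\beta=0$. The two readings of the statement in Section 1 are $V_a\ge V_m$ and $V_a\ge V_u$. Exchanging the arms replaces $(r,\beta)$ by $(1-r,-\beta)$ and rescales time, leaving $L$ and the four variances unchanged. We may therefore assume $\beta<0$ when convenient.

## 3 Comparison of the adjusted and unadjusted analyses

### 3.1 An exact decomposition

Define the signed measure $d\nu=(p-\pi)\,d\mu$, which records observed minus fitted treated events. Its total mass is zero by (1), and its density has the sign of $\rho(t)-\theta^*$. Let
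$$D=\int(p-\pi)^2d\mu,\qquad \Omega_z(t)=\int_0^t\frac{\pi(1-\pi)}{y_z}\,d\mu,\qquad \psi=2\pi+(1-\pi)\Omega_1-\pi\Omega_0 .$$

**Theorem 1.** *Under A1–A3,*
$$A-I_a=D+R+2\int\pi\,d\nu, \tag{4}$$
$$2A-B-I_a=D+R+2\int\psi\,d\nu. \tag{5}$$

The quantity in (4) is positive exactly when $V_a>V_m$. Positivity of (5) implies $V_a>V_u$, because then $BI_a\le\{(B+I_a)/2\}^2<A^2$. The term $D$ measures marginal non-proportionality, and $R$ is the information spent on estimating $\gamma$. Both favor the usual statement. The last terms depend on the path of the marginal hazard ratio and can have either sign.

### 3.2 Counterexamples

**Theorem 2.** *Among models satisfying A1–A3, the following hold.*

*(i) For every $r$, $c$ and $G$, there is a scalar covariate taking three values such that*
$$V_a<\min(V_m,V_u)$$
*for all sufficiently small $\beta\neq0$ with $(2r-1)\beta\ge0$.*

*(ii) Let $X$ be binary with prevalence $q$ and hazard ratio $\kappa>1$, and let $G\equiv1$. For every $r$,*
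$$\lim_{c\to\infty}\,\lim_{q\to0}\,\lim_{\beta\to0}\ \frac{V_a/V_m-1}{r(1-r)\,q\,\beta^2}=\frac{(\kappa-1)^2(4-\kappa)}{\kappa^3}.$$
*Thus $V_a<V_m$ occurs for every covariate hazard ratio above $4$.*

*(iii) The ratio $V_u/V_a$ is unbounded, even among models with binary $X$ and $G\equiv1$.*

Part (i) refutes both readings with one example, and shows that no choice of allocation, follow-up or censoring makes either hold for all covariates. Part (iii) shows that $V_a\ge V_u$ cannot be repaired by a universal constant factor.

Parts (i) and (ii) involve a small group at high risk. This group attenuates the marginal hazard ratio early in follow-up. Once the group is depleted, the marginal effect strengthens again, which makes the last term of (4) negative. In these examples the reduction in the reported variance is small.

## 4 Variance inflation under a waning marginal effect

### 4.1 The reported variance

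We next consider covariates for which the marginal effect never strengthens. Let
$$h(t)=t\lambda(t),\qquad k(t)=\frac{d\log h(t)}{d\log t}=1+\frac{t\lambda'(t)}{\lambda(t)}.$$

**(A4) Waning.** The function $k$ is nonnegative and nonincreasing on $(0,\infty)$.

Since
$$\log\rho(t)=\log h(\theta t)-\log h(t)=\int_0^\beta k(te^u)\,du, \tag{6}$$
A4 makes $\rho$ move monotonically from $\theta$ toward one. The assumption concerns only the distribution of $\gamma^\top X$, and it covers the standard frailty distributions.

**Proposition 1.** *A4 holds if $\gamma^\top X$ is normal, with any variance. It also holds if $U$ is gamma or inverse Gaussian.*

**Theorem 3.** *Under A1–A4, $V_a>V_m$ for every $\beta\ne0$ and every $r$, $c$ and $G$.*

In particular, the usual statement is correct for reported standard errors when the covariates are multivariate normal. The proof uses only $R\geq0$ from the estimation of $\gamma$. The conclusion therefore also holds when $\gamma^\top X$ is known and entered as an offset.

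### 4.2 The sampling variance

For the sampling variance we need a further condition. It involves only the treatment proportion and the two survival probabilities at the end of follow-up, so it can be checked when a trial is planned.

**Theorem 4.** *Assume A1–A4 and $\beta<0$. If*
$$r^2\Lambda_1(c)S_1(c)^2\le(1-r)^2\Lambda_0(c)S_0(c)^2\quad\text{and}\quad rS_1(c)+(1-r)S_0(c)\ge e^{-2}, \tag{7}$$
*then $V_a>V_u$ for every $G$.*

**Corollary 1.** *Assume A1–A3, with $X$ normal and $\beta<0$.*

*(i) If $r\le1/2$ and $1-S_0(c)\le1-e^{-1/2}\approx0.39$, then $V_a>V_u$.*

*(ii) If $r>1/2$, then for every $\gamma$, $c$ and $G$, we have $V_m<V_a<V_u$ when $|\beta|$ is sufficiently small.*

*(iii) If $r=1/2$, $G\equiv1$ and $c$ is sufficiently large, there are a scalar normal covariate and a value of $\beta$ for which $V_m<V_a<V_u$.*

Part (ii) includes a common design: 2:1 randomization in favor of a modestly beneficial treatment. There, adjustment raises the reported standard error and lowers the actual one. The gap between $V_u$ and $V_a$ is of first order in $\beta$, whereas the gap between $V_a$ and $V_m$ is of second order (Appendix Lemma 1). Part (iii) shows that some restriction on follow-up is necessary even in a balanced trial.

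## 5 Connection to the classical result for binary outcomes

The setting of Robinson and Jewell has two special features. The outcome is ascertained in the same way for every unit, and the adjusted model leaves the baseline risk in each covariate level unrestricted. Their counterparts here are a fixed follow-up time and stratification. Under these two conditions, A4 is unnecessary.

**Theorem 5.** *Assume A1–A3, and let $X$ take finitely many values.*

*(i) If $G\equiv1$ on $[0,c]$, then $V_s>V_m$ for every $\beta\neq0$, every $r$ and $c$, and every distribution of $X$.*

*(ii) For every $r$ and $c$, there are a binary covariate, a censoring distribution and a value of $\beta$ for which $V_s<V_m$.*

Part (i) covers the covariates in Theorem 2, as well as models in which the marginal hazards cross. Its proof shows that, among units with events, the distribution functions of $\pi(T)$ and $p_X$ cross once. Part (ii) shows that fixed follow-up cannot be replaced by arbitrary independent censoring.

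## 6 Discussion

The Robinson–Jewell inequality does not extend to Cox regression in general. For reported standard errors, it holds with normal covariates, and it holds for stratification under fixed follow-up. For sampling variances, even normal covariates can reverse it. Comparing the default output of two Cox fits may therefore misidentify the less variable estimator.

The adjusted and unadjusted coefficients target different parameters, so these comparisons are not reasons to choose one estimand over the other (Daniel et al., 2021; Morris et al., 2022). They describe how interval widths change with that choice. Corollary 1 also identifies simple settings in which the default unadjusted interval is too narrow for its own estimand, so that the robust variance is needed.

Our results assume simple randomization and a correct conditional model. We do not claim that the value 39% in Corollary 1 is sharp, and we have not determined the largest event probability for which part (i) of that corollary holds. Comparisons between two partially adjusted models are also outside our scope.

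## Appendix A. Technical Proofs

Write $\ell=\Lambda_0-\Lambda_1$. The definitions in Section 2 give
$$\operatorname{logit}\pi=\operatorname{logit}r+\beta^*+\ell,\qquad \operatorname{logit}p-\operatorname{logit}\pi=\log\rho-\beta^*, \tag{8}$$
$$d\nu=K(\rho-\theta^*)\,d\Lambda_0,\qquad 1/K=1/y_1+\theta^*/y_0. \tag{9}$$
For $t>0$, $-\lambda'(t)$ is the variance of $U$ under its law tilted by $e^{-Ut}$. Since $U$ is nondegenerate, $\lambda$ decreases strictly from $\lambda(0)=\mathbb E(U)<\infty$. Hence, when $\beta<0$,
$$\rho(0)=\theta,\qquad \rho(t)>\theta\ \text{ for }t>0,\qquad \beta^*>\beta,\qquad D>0. \tag{10}$$
The third statement follows from (1) and (9). The fourth holds because $\rho$ is continuous and nonconstant.

### A.1 Theorem 1

*Proof.* We have $\pi(1-\pi)-p(1-p)=(p-\pi)^2+(2\pi-1)(p-\pi)$. Integrating and using (1) and (2) gives (4).

To evaluate $B$, we expand the squared residual as in Yang et al. (2026, Lemma 5). We retain the cross terms, which cancel there under marginal proportional hazards. Let
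$$a_z=z-\pi,\qquad d\mu_1^*=\pi\,d\mu,\qquad d\mu_0^*=(1-\pi)\,d\mu,\qquad W_1=\Omega_1,\qquad W_0=-\Omega_0.$$
In arm $z$, $\zeta=\delta a_z(T)-W_z(T)$ and $y_z\,dW_z=a_z\,d\mu_z^*$. By Fubini's theorem,
$$\mathbb E\{\mathbb I(Z=z)W_z(T)^2\}=2\int y_zW_z\,dW_z=2\int a_zW_z\,d\mu_z^*.$$
Therefore
$$B=\sum_z\int a_z^2\,d\mu_z-2\sum_z\int a_zW_z\,d(\mu_z-\mu_z^*).$$
Now $\mu_1-\mu_1^*=\nu=-(\mu_0-\mu_0^*)$. The first sum is thus $A+\int(1-2\pi)\,d\nu=A-2\int\pi\,d\nu$, and the second sum is $\int\{(1-\pi)\Omega_1-\pi\Omega_0\}\,d\nu$. It follows that
$$B-A=-2\int(\psi-\pi)\,d\nu. \tag{11}$$
Subtracting (11) from (4) gives (5). ∎

### A.2 Theorem 2

#### A.2.1 Expansions at small effects

Let $\langle\cdot\rangle$ denote expectation over $t\in[0,c]$ with density proportional to $-G(t)L'(t)$. This is the distribution of observed event times when $\beta=0$. Variances and covariances of functions of $t$ refer to this distribution. A subscript $t$ denotes moments of $X$ under its law tilted by $Ue^{-Ut}$. Define
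$$\Gamma=\langle t\,\mathrm{Cov}_t(X,U)\rangle^\top\langle\mathbb V_t(X)\rangle^{-1}\langle t\,\mathrm{Cov}_t(X,U)\rangle,\qquad \Gamma_s=\langle t^2\,\mathbb V_t(U)\rangle,$$
$$Q=\mathbb V(k)-2\,\mathrm{Cov}(h,k)+\Gamma,\qquad \chi(t)=\{\langle k\rangle-h(t)\}\{1-\Lambda(t)\}+\int_0^th\,d\Lambda .$$
Let $Q_s$ be $Q$ with $\Gamma_s$ in place of $\Gamma$.

**Lemma 1.** *Assume A1–A3 and $\mathbb E\{(1+|X|^2)U^i\}<\infty$ for all $i\ge0$. As $\beta\to0$ with everything else fixed,*
$$V_a/V_m=1+r(1-r)Q\beta^2+O(\beta^3),\qquad V_s/V_m=1+r(1-r)Q_s\beta^2+O(\beta^3), \tag{12}$$
$$V_u/V_a=1+2(2r-1)\,\mathrm{Cov}(\Lambda,k)\,\beta+O(\beta^2). \tag{13}$$
*If $r=1/2$, then*
$$V_u/V_a=1-\{Q+2\,\mathrm{Cov}(k,\chi)\}\beta^2/4+O(\beta^3). \tag{14}$$

*Proof.* The moment condition makes $L$ and the tilted moments smooth on $[0,\infty)$, and all denominators below are bounded away from zero on $[0,c]$. The function $G$ enters only as a fixed weight. By the implicit function theorem, $\beta^*$ is smooth in $\beta$. The following Taylor remainders are therefore uniform in $t$. Put $v=r(1-r)$ and evaluate $\bar\mu$ at $\beta=0$.

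We have $\ell=-\beta h+O(\beta^2)$ and, by (6), $\log\rho=\beta k+O(\beta^2)$. Equations (1) and (8) then give $\beta^*=\beta\langle k\rangle+O(\beta^2)$ and
$$\pi=r+v\beta(\langle k\rangle-h)+O(\beta^2),\qquad p-\pi=v\beta(k-\langle k\rangle)+O(\beta^2). \tag{15}$$

*The reported variance.* Since $\int\pi\,d\nu=\int(\pi-r)\,d\nu$,
$$D+2\int\pi\,d\nu=\bar\mu v^2\beta^2\{\mathbb V(k)-2\,\mathrm{Cov}(h,k)\}+O(\beta^3).$$
Next,
$$\mathrm{Cov}(X,Z\mid\delta=1,T=t)=p(1-p)\{\mathbb E_{\theta t}(X)-\mathbb E_t(X)\}=-v\beta t\,\mathrm{Cov}_t(X,U)+O(\beta^2),$$
so $R=\bar\mu v^2\beta^2\Gamma+O(\beta^3)$. Dividing (4) by $I_a=\bar\mu v+O(\beta)$ proves the first part of (12).

For $I_s$, the term $R$ in (2) is replaced by $\int\mathbb V(p_X\mid\delta=1,T=t)\,d\mu$. By (3), $p_X=r+v\beta(1-Ut)+O\{\beta^2(1+U^2)\}$. This integral is therefore $\bar\mu v^2\beta^2\Gamma_s+O(\beta^3)$, which proves the second part.

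*The sampling variance.* At $\beta=0$ we have $\Omega_1=(1-r)\Lambda$ and $\Omega_0=r\Lambda$. Thus $\psi-\pi=r+(1-2r)\Lambda+O(\beta)$, and (11) and (15) give
$$B/A=1+2(2r-1)\,\mathrm{Cov}(\Lambda,k)\,\beta+O(\beta^2).$$
Since $V_u/V_a=(B/A)(V_m/V_a)$, this proves (13).

If $r=1/2$, then $y(1/y_1-1/y_0)=-2\ell+O(\beta^2)$. Hence $\Omega_1-\Omega_0=(\beta/2)\int_0^th\,d\Lambda+O(\beta^2)$, while $\Omega_1+\Omega_0=\Lambda+O(\beta)$. Consequently,
$$\psi-\pi=\pi+\tfrac12(\Omega_1-\Omega_0)-(\pi-\tfrac12)(\Omega_1+\Omega_0)=\tfrac12+\beta\chi/4+O(\beta^2).$$
Equations (11) and (15) give $B/A=1-\beta^2\mathrm{Cov}(k,\chi)/2+O(\beta^3)$, and (14) follows from (12). ∎

#### A.2.2 Proof of Theorem 2

*A rare high-risk group.* Take $\gamma=1$. Let $X=0$ with probability $1-q$, and otherwise draw $X$ from a finitely supported law $H$ on $(0,\infty)$. Under $H$, write $\kappa=e^X$, $a=\kappa-1$ and $j(t)=\mathbb E_H(a^2te^{-at})$.

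Here $L(t)=e^{-t}\{1-q+q\,\mathbb E_H(e^{-at})\}$. As $q\to0$, uniformly on $[0,c]$,
$$k=1-qj+O(q^2),\qquad h\to t,\qquad\Lambda\to t,\qquad\chi\to\chi_0:=1-2t+3t^2/2 .$$
The tilted law puts mass $q\kappa e^{-at}H(\{x\})+O(q^2)$ on each $x>0$. Therefore
$$\frac Qq\to Q_H:=2\,\mathrm{Cov}(t,j)+\frac{\{\mathbb E_H(X\kappa a\langle te^{-at}\rangle)\}^2}{\mathbb E_H(X^2\kappa\langle e^{-at}\rangle)}, \tag{16}$$
$$\frac{\mathrm{Cov}(\Lambda,k)}q\to-\mathrm{Cov}(t,j),\qquad \frac{\mathrm{Cov}(k,\chi)}q\to-\mathrm{Cov}(j,\chi_0). \tag{17}$$
In these limits, and in parts (i) and (ii) below, $t$ has density $G(t)e^{-t}/\bar\mu$ with $\bar\mu=\int Ge^{-t}dt$.

*Part (i).* With $\tilde C=\min(C,c)$,
$$\bar\mu\langle2t-t^2\rangle=\int G\,d(t^2e^{-t})=\mathbb E(\tilde C^2e^{-\tilde C})>0.$$
Fix $\varepsilon\in(0,1)$ with $4\varepsilon<\min\{2\langle t\rangle,\,3\langle2t-t^2\rangle\}$. Let $H$ put mass $1-\varepsilon$ at $x$ and mass $\varepsilon$ at $x/\varepsilon$. Then
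$$\omega:=\frac{\{\mathbb E_H(X)\}^2}{\mathbb E_H(X^2)}=\frac{(2-\varepsilon)^2}{1-\varepsilon+1/\varepsilon}\le4\varepsilon .$$
Let $x\to\infty$. Because $G(0+)=1$, we have $\bar\mu\langle jf\rangle\to f(0)$ for every continuous $f$. Likewise, $\bar\mu\kappa a\langle te^{-at}\rangle$ and $\bar\mu\kappa\langle e^{-at}\rangle$ tend to one at both support points. It follows that
$$\bar\mu Q_H\to\omega-2\langle t\rangle<0,\qquad -\bar\mu\,\mathrm{Cov}(t,j)\to\langle t\rangle>0,$$
$$\bar\mu\{Q_H-2\,\mathrm{Cov}(j,\chi_0)\}\to\omega-3\langle2t-t^2\rangle<0 .$$
Choose $x$ large and then $q$ small. By (16) and (17), the resulting three-valued covariate has
$$Q<0,\qquad \mathrm{Cov}(\Lambda,k)>0,\qquad Q+2\,\mathrm{Cov}(k,\chi)<0.$$
For small $\beta\neq0$, (12) gives $V_a<V_m$. The inequality $V_a<V_u$ follows from (13) when $(2r-1)\beta>0$, and from (14) when $r=1/2$.

*Part (ii).* Let $H$ be the point mass at $\log\kappa$. With $G\equiv1$ and $c\to\infty$, we have $\langle t\rangle\to1$ and $\langle t^ie^{-at}\rangle\to i!/\kappa^{i+1}$. Hence
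$$Q_H\to a^2\left\{2\left(\frac2{\kappa^3}-\frac1{\kappa^2}\right)+\frac1{\kappa^2}\right\}=\frac{(\kappa-1)^2(4-\kappa)}{\kappa^3},$$
and the claim follows from (12) and (16).

*Part (iii).* Let $G\equiv1$. Let $U$ equal $1$ with probability $m$ and $\kappa>1$ otherwise. First let $r\to0$ with the other quantities fixed.

By (1) and (9), $\theta^*$ stays between the extremes of $\rho$ on $[0,c]$. Thus $K/r\to S_1$ uniformly, and
$$\theta^*\to\theta^\circ=F/\mathbb E\{\Lambda(T)\mid Z=1\},\qquad F=1-S_1(c).$$
Both $p$ and $\pi$ are uniformly $O(r)$ and have $\mu$-integral $rF$. Also $R=O(r^2)$, because $b=O(r)$ and $J$ has a positive limit. So $A/r\to F$ and $I_a/r\to F$. Finally, $\zeta$ is uniformly $O(r)$ in the control arm, and converges uniformly to $\delta-\theta^\circ\Lambda(T)$ in the treated arm. Therefore
$$V_u/V_a=BI_a/A^2\to\mathbb E[\{\delta-\theta^\circ\Lambda(T)\}^2\mid Z=1]/F. \tag{18}$$

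In the treated arm, $T^*=\mathcal E/(\theta U)$ with $\mathcal E$ standard exponential and independent of $U$. Moreover, $t\le\Lambda(t)\le t+\log(1/m)$. Thus $\Lambda(T^*)$ is square integrable, and as $c\to\infty$ the limit in (18) tends to its squared coefficient of variation.

As $\theta\to0$, $\theta\Lambda(T^*)\to\mathcal E/U$ in mean square. The squared coefficient of variation therefore tends to $2\,\mathbb E(U^{-2})/\{\mathbb E(U^{-1})\}^2-1$. This tends to $2/m-1$ as $\kappa\to\infty$, and $m\in(0,1)$ is arbitrary. ∎

### A.3 Results under a waning marginal effect

#### A.3.1 Proof of Proposition 1

Gamma and inverse Gaussian laws have $\lambda(t)=a(1+t/s)^{-\alpha}$ for constants $a,s>0$, with $\alpha=1$ and $\alpha=1/2$, respectively. Then $k(t)=1-\alpha t/(s+t)$ satisfies A4.

In the normal case, the mean of $\log U$ only rescales time, so let $\log U\sim N(0,\sigma^2)$. Put $\Phi(s)=\Lambda(e^s)$, so that $\Phi'(s)=h(e^s)$.

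*Convexity of $\Phi'$.* We have
$$e^{-\Phi(s)}\propto\int_{-\infty}^\infty\exp\{-e^x-(x-s)^2/(2\sigma^2)\}\,dx .$$
Let $f$ be the density proportional to the integrand, and let $m$ be its mean. Differentiating three times shows that $-\sigma^6\Phi'''(s)$ is the third central moment of $f$. We determine its sign by a classical reflection argument (see MacGillivray, 1981).

For $u\ge0$,
$$\log f(m+u)-\log f(m-u)=-2e^m\sinh u-2u(m-s)/\sigma^2 .$$
This function is concave, vanishes at zero and tends to $-\infty$. Hence there is $u_0\ge0$ such that $\Delta(u)=f(m+u)-f(m-u)$ is nonnegative before $u_0$ and nonpositive after it. Since $\int_0^\infty u\Delta(u)\,du=0$, the third central moment equals $\int_0^\infty u(u^2-u_0^2)\Delta(u)\,du\le0$. Thus $\Phi'''\ge0$.

*Verification of A4.* The function $\Phi'$ is positive and convex, and tends to zero at $-\infty$. It is therefore nondecreasing, and $k(e^s)=\Phi''(s)/\Phi'(s)\ge0$.

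Completing the square gives $\mathbb E(Ue^{-Ut})=e^{\sigma^2/2}L(te^{\sigma^2})$. Hence $\log h(e^s)=s+\sigma^2/2-\Phi(s+\sigma^2)+\Phi(s)$, and
$$\frac{d}{ds}k(e^s)=\Phi''(s)-\Phi''(s+\sigma^2)\le0.$$
This proves A4. ∎

#### A.3.2 Proof of Theorem 3

Assume $\beta<0$. By (6) and A4, $\rho$ is nondecreasing and at most one. Thus $\ell$, $y_1/y_0$ and $\pi$ are nondecreasing. By (1) and (9), there is $t_0\in[0,c]$ such that $\nu$ is nonpositive on $[0,t_0]$ and nonnegative on $[t_0,c]$. For every bounded nondecreasing $f$,
$$\int f\,d\nu=\int\{f-f(t_0)\}\,d\nu\ge0. \tag{19}$$
Taking $f=\pi$ in (4) gives $A-I_a\ge D$, which is positive by (10). ∎

#### A.3.3 Proof of Theorem 4

By (5), (10) and (19), it suffices to show that $\psi$ is nondecreasing. Differentiation gives
$$d\psi=(2-\Omega_0-\Omega_1)\,d\pi+\pi(1-\pi)\,\frac{y_0^2-\theta^*y_1^2}{y_0y_1(y_0+\theta^*y_1)}\,d\mu. \tag{20}$$

*The second term.* The function $1/K$ in (9) is bounded and nondecreasing. Using it in (19) gives $\Lambda_1(c)-\theta^*\Lambda_0(c)\ge0$, so
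$$\theta^*\le\Lambda_1(c)/\Lambda_0(c)\le1.$$
Since $y_1/y_0$ is nondecreasing, the first condition in (7) implies $\theta^*y_1^2\le y_0^2$ throughout $[0,c]$. The second term of (20) is therefore nonnegative.

*The first term.* We have
$$(y_0+\theta^*y_1)^2-\theta^*y^2=(1-\theta^*)(y_0^2-\theta^*y_1^2)\ge0 .$$
By the second condition in (7),
$$\Omega_0(t)+\Omega_1(t)=\int_0^t\frac{\theta^*y\,d\mu}{(y_0+\theta^*y_1)^2}\le\int_0^c\frac{d\mu}y=-\log\{r_0S_0(c)+r_1S_1(c)\}\le2 .$$
As $\pi$ is nondecreasing, the first term of (20) is also nonnegative. ∎

#### A.3.4 Proof of Corollary 1

Proposition 1 and Theorem 3 give $V_m<V_a$ in all three cases.

*Part (i).* Here $\Lambda_1(c)\le\Lambda_0(c)\le1/2$, and $xe^{-2x}$ is increasing on $[0,1/2]$. Together with $r\le1-r$, this verifies (7).

*Part (ii).* The function $k$ is continuous and nonincreasing, with $k(0)=1$ and $k(t)<1$ for $t>0$. Since $\Lambda$ is strictly increasing, $\mathrm{Cov}(\Lambda,k)<0$. The claim follows from (13).

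*Part (iii).* Let $X\sim N(0,1)$ and $\gamma=\sigma\to0$. Then $U=1+\sigma X+O(\sigma^2)$ in every finite moment. Uniformly on $[0,c]$,
$$k=1-\sigma^2t+O(\sigma^3),\qquad \mathrm{Cov}_t(X,U)=\sigma+O(\sigma^2),\qquad \mathbb V_t(X)\to1,\qquad h\to t,\qquad\chi\to\chi_0 .$$
Therefore
$$\sigma^{-2}\{Q+2\,\mathrm{Cov}(k,\chi)\}\to6\,\mathbb V(t)+\langle t\rangle^2-3\,\mathrm{Cov}(t,t^2),$$
where $t$ is standard exponential truncated to $[0,c]$. As $c\to\infty$, the right side tends to $6+1-12=-5$. Choose $c$ large, then $\sigma$ small, then $|\beta|$ small, and apply (14). ∎

### A.4 Theorem 5

*Proof of part (i).* Assume $\beta<0$. Then $\ell\ge0$, $\ell(0)=0$ and, by (10), $\ell'\le(1-\theta)\lambda_0$. Put
$$\xi=\beta^*+\ell(T),\qquad\eta=\beta+(1-\theta)UT,\qquad f(x)=\frac{r_1e^x}{r_0+r_1e^x}.$$
By (3) and (8), $\pi(T)=f(\xi)$ and $p_X=f(\eta)$. Define
$$M(x)=1-\Pr(\delta=1,\xi\le x),\qquad N(x)=1-\Pr(\delta=1,\eta\le x),\qquad g(u)=\frac{r_0+\theta r_1e^u}{(1-\theta)(r_0+r_1e^u)} .$$
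Both $M$ and $N$ take values in $[1-\bar\mu,1]$, where $\bar\mu<1$. The function $g$ is positive and decreasing.

*Decay of $N$.* Given $Z=z$ and $X$, the variable $UT^*$ is exponential with rate $\theta^z$. For $x\ge\beta$ and $s=(x-\beta)/(1-\theta)$,
$$1-N(x)=\int_0^s\Pr(Uc\ge u)\,(r_0e^{-u}+\theta r_1e^{-\theta u})\,du .$$
Thus $N(x)\ge r_0e^{-s}+r_1e^{-\theta s}$ and, almost everywhere,
$$-N'(x)\le\frac{r_0e^{-s}+\theta r_1e^{-\theta s}}{1-\theta}\le g(x-\beta)N(x).$$
Integrating gives, for $\beta\le x_1<x_2$,
$$\log\frac{N(x_1)}{N(x_2)}\le\int_{x_1}^{x_2}g(x-\beta)\,dx. \tag{21}$$

*Decay of $M$.* Let $\bar x=\beta^*+\max_{[0,c]}\ell$, and take $\beta^*\le x_1<x_2\le\bar x$. Let $t_2$ be the first time at which $\beta^*+\ell$ equals $x_2$. Let $t_1$ be the last time before $t_2$ at which it equals $x_1$.

Every event up to $t_2$ has $\xi\le x_2$, and every event in $(t_1,t_2]$ has $\xi\in(x_1,x_2]$. Since $G\equiv1$, these facts give
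$$M(x_2)\le y(t_2),\qquad M(x_1)-M(x_2)\ge y(t_1)-y(t_2).$$
Hence $M(x_1)/M(x_2)\ge y(t_1)/y(t_2)$. Moreover, $\lambda_1\ge\theta\lambda_0$ and $y_1/y_0=(r_1/r_0)e^\ell$, so
$$-(\log y)'=\frac{y_0\lambda_0+y_1\lambda_1}{y}\ge(1-\theta)\lambda_0\,g(\ell)\ge g(\ell)\,\ell' .$$
Integrating from $t_1$ to $t_2$ gives
$$\log\frac{M(x_1)}{M(x_2)}\ge\int_{x_1}^{x_2}g(x-\beta^*)\,dx. \tag{22}$$
This step does not require $\ell$ to be monotone.

*Single crossing.* Since $\beta^*>\beta$ and $g$ is decreasing, (21) and (22) show that $M/N$ is nonincreasing on $[\beta^*,\bar x]$. For $x<\beta^*$ we have $M(x)=1\ge N(x)$, with strict inequality on $(\beta,\beta^*)$. For $x\ge\bar x$ we have $M(x)=1-\bar\mu\le N(x)$. Thus there is $x_0\in[\beta^*,\bar x]$ such that $M\ge N$ before $x_0$ and $M\le N$ after it.

We finish with the crossing argument of Karlin and Novikoff (1963). For $i=1,2$,
$$\mathbb E\{\delta\,\pi(T)^i\}-\mathbb E(\delta\,p_X^i)=\int_{-\infty}^\infty(M-N)\,d(f^i).$$
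For $i=1$, both expectations equal $\mathbb E(\delta Z)$, by (1) and the definition of $p_X$. Consequently,
$$I_s-A=\mathbb E\{\delta\,\pi(T)^2\}-\mathbb E(\delta\,p_X^2)=2\int_{-\infty}^\infty\{f-f(x_0)\}(M-N)\,df<0 .$$
This is the inequality $V_s>V_m$. ∎

*Proof of part (ii).* Use the rare group of Section A.2.2, with $H$ the point mass at $\log\kappa$. Then $\mathbb V_t(U)=q\kappa a^2e^{-at}+O(q^2)$, so as $q\to0$,
$$Q_s/q\to a^2\big\langle te^{-at}\{(2+\kappa)t-2\langle t\rangle\}\big\rangle. \tag{23}$$
Let $m$ be the mean of a standard exponential variable truncated to $[0,c]$. Let $G$ equal $1$ on $[0,m/\kappa]$ and $\varepsilon\in(0,1)$ on $(m/\kappa,c]$.

As $\kappa\to\infty$, $\langle t\rangle\to m$. Substituting $u=\kappa t$ shows that $\bar\mu$ times the limit in (23) converges to
$$\varepsilon(2-2m)+(1-\varepsilon)\int_0^mu(u-2m)e^{-u}\,du ,$$
which is negative for small $\varepsilon$. Choose such an $\varepsilon$, then $\kappa$ large, then $q$ small, so that $Q_s<0$. By (12), $V_s<V_m$ for all sufficiently small $\beta\neq0$. ∎
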